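\documentclass[a4paper,10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\kreis}{\mathbb{T}^1}
\newcommand{\sphere}{\mathbb{S}^2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sm}{\setminus}
\newcommand{\ssq}{\subseteq}
\newcommand{\ol}{\overline}
\newcommand{\bd}{\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{\large\textsc{Poincar\'e theory for decomposable circloids\\
via invariant measures}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of J\"ager and Koropecki that the
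Poincar\'e classification of circle homeomorphisms remains valid on
invariant circloids with decomposable boundary. It rests on one explicit
function on the lift of the circloid, which records how much invariant
mass is needed to connect a point to the left end. This function yields
the rotation number, leads to a periodic point in the rational case, and
projects to the monotone semiconjugacy in the irrational case. The
interior of the circloid carries none of the mass and is covered by the
same formula. Uniqueness of the semiconjugacy follows in a few lines.
\end{abstract}

\section{Introduction}

By Poincar\'e's classification, a circle homeomorphism that preserves
orientation either has a periodic orbit or admits an irrational rotation
as a monotone factor, and its rotation number decides which of the two
occurs. In the second case the factor map can be written down at once: it
is the distribution function $x\mapsto\nu([x_0,x])$ of an invariant
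probability measure $\nu$ (see, for instance, \cite[Section 2.2]{Navas}).
The purpose of this note is to show that a version of this formula works
on a much larger class of continua, where no intervals and no circular
order are given in advance.

Let $\kreis=\R/\Z$ and $\A=\kreis\times\R$. An \emph{essential annular
continuum} is a continuum in $\A$ whose complement has precisely two
components, both unbounded. Those which are minimal under inclusion are
the \emph{essential circloids}, and \emph{cofrontiers} are the circloids
without interior points. A continuum is \emph{decomposable} if two of its
proper subcontinua cover it. A \emph{semiconjugacy} from $\varphi$ to
$\psi$ is a continuous surjection $h$ with $h\circ\varphi=\psi\circ h$,
and it is \emph{monotone} if its fibres are connected.

Invariant circloids take the place of invariant curves in many questions
of surface dynamics \cite{Jaeger,JP,Koropecki}, but in general they do not
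obey Poincar\'e's theory. A Birkhoff attractor may carry a whole interval
of rotation numbers \cite{LeCalvez}, and the pseudocircles of Handel
\cite{Handel} and Herman \cite{Herman} have a single irrational rotation
number without factoring onto the corresponding rotation. These continua
are indecomposable. Barge and Gillette \cite{BG} proved that a
decomposable cofrontier has only one rotation number, and contains a
periodic orbit when this number is rational. The full classification is
due to J\"ager and Koropecki.

\begin{thm}[{\cite[Theorem 1.1]{JK}}]\label{t.main}
Let $A\ssq\A$ be an essential circloid whose boundary is decomposable, and
let $\varphi$ be a homeomorphism of $\A$, homotopic to the identity, with
$\varphi(A)=A$. Then the rotation number exists at all points of $A$ and
takes a single value $\rho\in\kreis$. Moreover,
\begin{itemize}
\item $A$ contains a periodic point if and only if $\rho$ is rational;
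\item $\rho$ is irrational if and only if there is a monotone
  semiconjugacy from $\varphi|_A$ to the irrational rotation
  $r_\rho\colon\theta\mapsto\theta+\rho$ of $\kreis$.
\end{itemize}
\end{thm}

The only proof of this result that we know of is the original one, which
first builds an order structure on the lift of $\bd A$. It produces
minimal generators by Zorn's lemma, determines how any two of them can
intersect, obtains from them a totally ordered family of `cuts', and
controls the size and position of the interior components of $A$ relative
to the cuts. The order of an orbit of cuts is then compared with that of
the rotation \cite[Sections 3 and 4]{JK}.

None of these steps is needed here. We lift an invariant measure on
$\bd A$ to the universal cover and put
\[
  H(z)\ =\ \inf\{m(K)\mid K \text{ is a tail containing } z\}.
\]
A \emph{tail} is a closed connected set that plays the role of a half-line
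$(-\infty,x]$, and $m(K)$ is its mass relative to a fixed tail. Invariance
of the measure makes $H$ a semiconjugacy to a translation, except that
finiteness and continuity remain to be checked. Both follow from the
existence of a single pair of closed sets $L,R$ which cover the lift of
$\bd A$ and satisfy $H\leq 0$ on $L$ and $H\geq 0$ on $R$. The formula
also gives a direct proof of the following statement, which is deduced in
\cite{JK} from the construction of a universal factor map.

\begin{cor}[{\cite[Corollary 1.3]{JK}}]\label{c.unique}
In the irrational case of Theorem~\ref{t.main}, any two monotone
semiconjugacies from $\varphi|_A$ to $r_\rho$ differ by a constant.
\end{cor}

Several ingredients are taken from earlier work. Lemma~\ref{l.irreducible}
is a variant of \cite[Lemmas 2.1 and 3.2]{JK}, and its second part belongs
to the classical theory of common boundaries of plane domains
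\cite{Kura24,Moore}. Decomposability enters, as in \cite{BG,JP,JK},
through a continuum whose translates cover the lift of $\bd A$. The way we
apply the Cartwright--Littlewood theorem in the rational case follows
\cite{JK}. What we add is the function $H$, together with the observation
that Lemma~\ref{l.pair} suffices to control it. All lemmas are proved in
full below.

\section{Notation and preliminaries}

We write $\pi\colon\R^2\to\A$ for the covering map, $T(x,y)=(x+1,y)$ for
the deck translation and $\pi_1(x,y)=x$. Throughout, $A$ and $\varphi$ are
as in Theorem~\ref{t.main}, $B=\bd A$, and $U^-,U^+$ are the lower and
upper components of $\A\sm A$. Their preimages under $\pi$ are denoted by
$\cA$, $\cB=\bd\cA$ and $\cU^\pm$. We fix $M>0$ with
$\cA\ssq\R\times(-M,M)$. The sets $\cU^\pm$ are connected, since by path
lifting each point of $\cU^\pm$ can be joined within $\cU^\pm$ to the
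half-plane $\{\pm y\geq M\}$.

We also fix a lift $\Phi$ of $\varphi$. It commutes with $T$ and preserves
$\cA$ and $\cB$, so that $\Phi^{\pm1}(z)-z$ is bounded on $\cA$. We do not
assume that $\Phi$ preserves orientation. For $z\in\cA$, the
\emph{rotation number} of $\pi(z)$ is the class in $\kreis$ of
$\lim_{n\to\infty}\pi_1(\Phi^n(z)-z)/n$, provided the limit exists.

Besides elementary plane topology and the existence of invariant measures,
we use two classical results.

\begin{thm}[Janiszewski, see {\cite[\S 61]{KuraBook}}]\label{t.jan}
Let $P,Q$ be compact subsets of the sphere with $P\cap Q$ connected. If
two points outside $P\cup Q$ are separated neither by $P$ nor by $Q$, then
they are not separated by $P\cup Q$.
\end{thm}

\begin{thm}[Cartwright--Littlewood \cite{CL}, see also \cite{Brown}]
\label{t.cl}
An orientation-preserving homeomorphism of $\R^2$ which maps a
non-separating continuum onto itself has a fixed point in that continuum.
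\end{thm}

Minimality of $A$ is used only through the following standard fact
(compare \cite[Section 3]{Jaeger} and \cite[Section 1]{Koropecki}).

\begin{lem}\label{l.common}
We have $\bd U^-=\bd U^+=B$. Consequently, a closed subset of $A$ which
does not contain $B$ does not separate $U^-$ from $U^+$. The same
statements hold for $\cA$, $\cB$ and $\cU^\pm$.
\end{lem}

\begin{proof}
Compactify $\A$ to a sphere $\sphere$ by adding its two ends, and include
these in $U^\pm$. Let $W$ be the component of $\sphere\sm\ol{U^-}$
containing $U^+$. Each of $U^-$ and $W$ is a complementary component of a
continuum, so $\sphere\sm U^-$ and $\sphere\sm W$ are continua. They cover
the sphere, which is unicoherent, and hence their intersection is
connected. This intersection is an essential annular continuum contained
in $A$, so it equals $A$. Thus $W=U^+$ and $\bd U^+\ssq\bd U^-$. By
symmetry, $\bd U^+=\bd U^-=B$.

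It follows that $U^-\cup\{b\}\cup U^+$ is connected for each $b\in B$,
which gives the second claim. As $\pi$ is a local homeomorphism, we also
have $\bd\cU^\pm=\cB$, and the same argument applies in the plane.
\end{proof}

\section{Tails}

No dynamics is involved in the three lemmas of this section. The first one
says that $\cB$ resembles a line in two respects.

\begin{lem}\label{l.irreducible}
Let $K\ssq\cA$ be closed.
\begin{itemize}
\item[(a)] If $K$ is connected and $\pi_1(K)=\R$, then $\cB\ssq K$.
\item[(b)] If $K\ssq\cB$ and all components of $K$ are unbounded, then
  $\cB\sm K$ is connected. In particular, $\cB$ is connected.
\end{itemize}
\end{lem}

\begin{proof}
(a) Otherwise, Lemma~\ref{l.common} provides a polygonal arc which avoids
$K$ and crosses the strip $\R\times[-M,M]$ from bottom to top. Such an arc
separates the far left of the strip from the far right, and therefore
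disconnects $K$.

(b) Suppose that $\cB\sm K$ is the disjoint union of two non-empty
relatively open sets $E_1,E_2$. In the sphere $\R^2\cup\{\infty\}$, the
sets $P_i=(\cB\sm E_i)\cup\{\infty\}$ are compact, and their intersection
$K\cup\{\infty\}$ is connected. By Lemma~\ref{l.common}, neither of them
separates $\cU^-$ from $\cU^+$. Their union $\cB\cup\{\infty\}$ does,
which contradicts Theorem~\ref{t.jan}.
\end{proof}

The next lemma is the only place where decomposability is needed.

\begin{lem}\label{l.join}
Every continuum $X\ssq A$ which does not contain $B$ is the homeomorphic
image under $\pi$ of a continuum $\tilde X\ssq\cA$. Moreover, any two
points of $\cB$ lie in a common continuum $C\ssq\cB$.
\end{lem}

\begin{proof}
By Lemma~\ref{l.common}, the two ends of $\A$ are joined by an arc in
$\sphere\sm X$. The complement of this arc is a simply connected open
subset of $\A$, so $\pi$ has a continuous section over it. We take for
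$\tilde X$ the image of $X$ under this section.

Now write $B=X\cup Y$ with proper subcontinua $X,Y$. The continua
$T^k\tilde X$ and $T^k\tilde Y$, $k\in\Z$, form a locally finite cover of
$\cB$. Given $z\in\cB$, let $S$ be the union of all continua in $\cB$ that
contain $z$. Each member of the cover lies either in $S$ or in $\cB\sm S$,
so both sets are closed. Since $\cB$ is connected, $S=\cB$.
\end{proof}

We call a closed connected set $K\ssq\cA$ a \emph{tail} if, for some
$c>0$,
\[
  \cB\cap\{\pi_1\leq -c\}\ \ssq\ K\ \ssq\ \{\pi_1\leq c\}.
\]
The maps $T$ and $\Phi$ permute the tails, because they and their inverses
move points of $\cA$ by a bounded amount. Further, the union of a tail
with a continuum in $\cA$ that meets it is again a tail.

\begin{lem}\label{l.pair}
There are closed, connected and unbounded sets $L,R$ with $L\cup R=\cB$
such that
\begin{itemize}
\item[(a)] $L$ is a tail, and for some $N>0$ we have
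  $\cB\cap\{\pi_1\leq -N\}\ssq L$ and $\cB\cap\{\pi_1\geq N\}\ssq R$;
\item[(b)] every tail that meets $R$ contains $L$.
\end{itemize}
\end{lem}

\begin{proof}
Choose a continuum $C\ssq\cB$ which contains some point $z$ together with
$Tz$, and let
\[
  R=\bigcup_{k\geq0}T^kC,\qquad L=\ol{\cB\sm R}.
\]
The set $R$ is closed, connected and unbounded, so $L$ is connected by
Lemma~\ref{l.irreducible}(b). By Lemma~\ref{l.irreducible}(a) we have
$\bigcup_{k\in\Z}T^kC=\cB$. Hence $\pi_1$ is bounded above on $\cB\sm R$
and bounded below on $R$, which proves (a). If a tail $K$ meets $R$, then
$K\cup R\supseteq\cB$ by Lemma~\ref{l.irreducible}(a). Thus $K$ contains
$\cB\sm R$, and therefore also its closure $L$.
\end{proof}

\section{Linearisation by an invariant measure: Proof of
Theorem~\ref{t.main}}

We fix $L,R$ as in Lemma~\ref{l.pair} and a $\varphi$-invariant Borel
probability measure $\nu$ on the compact invariant set $B$. Its lift
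\[
  \mu(E)\ =\ \int_B\#\big(E\cap\pi^{-1}(b)\big)\,d\nu(b)
\]
is a Borel measure on $\R^2$ which is carried by $\cB$, finite on bounded
sets, and invariant under $T$ and $\Phi$. Any two tails agree on $\cB$
outside a bounded set, so each tail $K$ has a finite \emph{relative mass}
\[
  m(K)\ =\ \int(\one_K-\one_L)\,d\mu .
\]
We define the real number $\rho=m(\Phi L)$ and the function
$H\colon\cA\to[-\infty,\infty]$,
\begin{equation}\label{e.H}
  H(z)\ =\ \inf\{m(K)\mid K\text{ is a tail containing }z\}.
\end{equation}

\begin{lem}\label{l.H}
The function $H$ has the following properties.
\begin{itemize}
\item[(a)] $H\circ T=H+1$ and $H\circ\Phi=H+\rho$.
\item[(b)] $H\leq0$ on $L$ and $H\geq0$ on $R$.
\item[(c)] If $z,w$ lie in a continuum $C\ssq\cA$, then
  $H(w)\leq H(z)+\mu(C)$. In particular, $H$ is constant on $C$ whenever
  $\mu(C)=0$.
\end{itemize}
\end{lem}

\begin{proof}
For $g\in\{T,\Phi\}$ and any tail $K$, invariance of $\mu$ gives
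\[
  m(gK)\ =\ \int(\one_{gK}-\one_{gL})\,d\mu+m(gL)\ =\ m(K)+m(gL).
\]
As $g$ permutes the tails, we obtain $H\circ g=H+m(gL)$. Further,
$m(TL)=1$, since for every $z\in\cB$ the sum
$\sum_{k\in\Z}\big(\one_L(T^{k-1}z)-\one_L(T^kz)\big)$ telescopes to $1$.
This proves (a). Part (b) holds because $L$ is a tail with $m(L)=0$, while
every tail $K$ that meets $R$ contains $L$ and so has $m(K)\geq0$. For
(c), if $K$ is a tail containing $z$, then $K\cup C$ is a tail containing
$w$, and $m(K\cup C)\leq m(K)+\mu(C)$.
\end{proof}

For each $z\in\cA$, choose a point $z^*\in\cB$ nearest to $z$. Then
$|z-z^*|\leq2M$, and the straight segment $[z,z^*]$ lies in $\cA$ and
meets $\cB$ only in $z^*$. Hence
\begin{equation}\label{e.segment}
  \mu([z,z^*])\ =\ \nu(\{\pi(z^*)\})\ \leq\ 1 .
\end{equation}

\begin{lem}\label{l.bounded}
The function $H-\pi_1$ is bounded on $\cA$, and every point of $A$ has
rotation number $\rho$ modulo $1$.
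\end{lem}

\begin{proof}
Let $z\in\cB$ and $k\in\Z$. If $k\geq\pi_1(z)+N$, then $T^{-k}z\in L$, so
$H(z)\leq k$ by Lemma~\ref{l.H}(a),(b). If $k\leq\pi_1(z)-N$, then
$T^{-k}z\in R$, so $H(z)\geq k$. Thus $|H-\pi_1|\leq N+1$ on $\cB$. By
\eqref{e.segment} and Lemma~\ref{l.H}(c), it follows that
$|H-\pi_1|\leq D:=N+2M+2$ on $\cA$. Since $H(\Phi^nz)=H(z)+n\rho$, we
conclude that
\begin{equation}\label{e.deviations}
  |\pi_1(\Phi^n(z)-z)-n\rho|\ \leq\ 2D
  \qquad\text{for all }z\in\cA,\ n\in\Z. \qedhere
\end{equation}
\end{proof}

\begin{lem}\label{l.rational}
There is a periodic point in $A$ if and only if $\rho$ is rational.
\end{lem}

\begin{proof}
A periodic point lifts to a point $z\in\cA$ with $\Phi^qz=T^pz$ for some
$p\in\Z$ and $q\geq1$. Applying $H$ gives $q\rho=p$.

Conversely, let $\rho=p/q$, where we take $q>0$ even so that
$\Psi=T^{-p}\Phi^q$ preserves orientation. By Lemma~\ref{l.join}, some
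continuum $C\ssq\cB$ contains a point together with its image under
$\Psi$. The set $\bigcup_{n\in\Z}\Psi^nC$ is then connected, and it is
bounded by \eqref{e.deviations}. Its closure $K$ is a $\Psi$-invariant
continuum in $\cB$. Adding to $K$ the bounded components of $\R^2\sm K$,
we obtain a non-separating $\Psi$-invariant continuum. It is contained in
$\cA$, since $\cU^-$ and $\cU^+$ are connected, unbounded and disjoint
from $K$. By Theorem~\ref{t.cl} it contains a fixed point of $\Psi$, which
projects to a periodic point in $A$.
\end{proof}

\begin{lem}\label{l.irrational}
If $\rho$ is irrational, then $H\colon\cA\to\R$ is continuous and its
fibres are non-empty and connected.
\end{lem}

\begin{proof}
We begin with the restriction of $H$ to $\cB$. For $t=k+n\rho$ in the
dense set $\Gamma=\Z+\rho\Z$, let $L_t=T^k\Phi^nL$ and $R_t=T^k\Phi^nR$.
These two sets cover $\cB$, and by Lemma~\ref{l.H} we have $H\leq t$ on
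$L_t$ and $H\geq t$ on $R_t$. Hence, for $s<t$ in $\Gamma$, the set
$E_{s,t}=\cB\sm(L_s\cup R_t)$ satisfies
\begin{equation}\label{e.sandwich}
  \cB\cap\{s<H<t\}\ \ssq\ E_{s,t}\ \ssq\ R_s\cap L_t\ \ssq\
  \cB\cap\{s\leq H\leq t\}.
\end{equation}
As $E_{s,t}$ is open in $\cB$ and $\Gamma$ is dense, this shows that
$H|_\cB$ is continuous. It is onto $\R$, because $\cB$ is connected and
$H\circ T=H+1$. Moreover, $E_{s,t}$ is connected by
Lemma~\ref{l.irreducible}(b) and bounded by Lemma~\ref{l.bounded}. Given
$u\in\R$, choose strictly monotone sequences $s_j\nearrow u$ and
$t_j\searrow u$ in $\Gamma$. By \eqref{e.sandwich}, the continua
$\ol{E_{s_j,t_j}}$ are nested and their intersection is
$\cB\cap H^{-1}(u)$. This set is therefore connected.

We now pass to $\cA$. There are no periodic points in $A$, so $\nu$ has no
atoms. By \eqref{e.segment} and Lemma~\ref{l.H}(c), $H$ is thus constant
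on each segment $[z,z^*]$. Every point of $H^{-1}(u)$ is therefore joined
within this fibre to the connected set $\cB\cap H^{-1}(u)$, and so the
fibre is connected. If $z\in\cA$ tends to $b\in\cB$, then
$|z^*-b|\leq2|z-b|$ tends to zero, and $H(z)=H(z^*)\to H(b)$. Finally, $H$
is locally constant on the open set $\cA\sm\cB$, since closed discs in
this set have measure zero.
\end{proof}

For irrational $\rho$, Lemmas~\ref{l.H}(a) and~\ref{l.irrational} show
that $h(\pi(z))=H(z)+\Z$ defines a continuous surjection
$h\colon A\to\kreis$ with $h\circ\varphi=r_\rho\circ h$. Its fibres
$h^{-1}(u+\Z)=\pi(H^{-1}(u))$ are connected. Conversely, if $\varphi|_A$
is semiconjugate to an irrational rotation, then it has no periodic
points, and $\rho$ is irrational by Lemma~\ref{l.rational}. Together with
Lemmas~\ref{l.bounded} and~\ref{l.rational}, this proves
Theorem~\ref{t.main}. \qed

\subsection{Proof of Corollary~\ref{c.unique}}

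Let $h$ be as above, and let $h'$ be any monotone semiconjugacy from
$\varphi|_A$ to $r_\rho$. A fibre $X$ of $h'$ is a continuum with pairwise
disjoint iterates, so $\nu(X)=0$. In particular $X$ does not contain $B$,
and Lemma~\ref{l.join} lifts it to a continuum $\tilde X$ with
$\mu(\tilde X)=0$. By Lemma~\ref{l.H}(c), $h$ is constant on $X$. Since
$h'$ is a quotient map, it follows that $h=\psi\circ h'$ for a continuous
map $\psi\colon\kreis\to\kreis$, which commutes with $r_\rho$. The
continuous function $\theta\mapsto\psi(\theta)-\theta$ is then invariant
under an irrational rotation, hence constant. Thus $h-h'$ is constant.
\qed

\end{document}
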